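\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Marcinkiewicz theorem with gaps]{The Marcinkiewicz theorem with gaps in the set of vanishing cumulants}
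\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60E10, 62E10, 44A60; Secondary 30B10, 60F05.}
\keywords{Marcinkiewicz theorem, cumulants, characterization of the normal law, gap series, moment problem}

\begin{abstract}
By a theorem of Marcinkiewicz, a distribution whose cumulants vanish from some order on is normal. In this article we determine how many of these conditions are needed, assuming only that all moments are finite. Every set of orders of density one suffices, and no smaller density has this property. There are sufficient sets with $O(n^{1/2+\eps})$ elements up to $n$, but none with $O(n^{1/2-\eps})$. For random sets the critical exponent is $(\sqrt5-1)/2$. As a corollary we strengthen Janson's criterion for asymptotic normality. The main tools are the log-convexity of the even moments, a formula expressing the cumulants through the zeros of the moment generating function, and a positivity criterion used to choose the unspecified cumulants so that a representing measure exists.
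\end{abstract}

\maketitle

\section{Introduction}

All random variables in this article are real and have finite moments $m_k=\EE X^k$ of all orders. The \textbf{cumulants} $\kappa_k=\kappa_k(X)$ are defined by the identity of formal power series
\[
\sum_{k\ge1}\kappa_k\frac{z^k}{k!}=\log\sum_{k\ge0}m_k\frac{z^k}{k!}.
\]
Constants are regarded as normal variables. We call a set $Z\subseteq\NN$ \textbf{characterizing} if every $X$ with
\begin{equation}\label{vanish}
\kappa_k(X)=0\quad\text{for all but finitely many }k\in Z
\end{equation}
is normal. Deciding whether $Z$ is characterizing is a Hamburger moment problem with gaps: the cumulants of orders outside $Z$ are free, and one asks whether some choice of them has a nonnormal representing measure. We write $Z(n)=|Z\cap[1,n]|$. The \textbf{density} of $Z$ is $\lim Z(n)/n$, if the limit exists.

The following results are known.
\begin{enumerate}
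\item The set $\NN$ is characterizing. This is the theorem of Marcinkiewicz \cite{Mar39}. Together with Cram\'er's theorem \cite{Cra36} it shows that $2\NN$ is characterizing.
\item The odd numbers are not characterizing, because of symmetric laws. Neither is $4\NN$, because of the self-reciprocal solutions of van Dantzig's problem \cite{Luk68}; see Example \ref{ex}.
\item Ostrovskii replaced the polynomial in Marcinkiewicz's theorem by an entire function of zero exponential type; see \cite{LO77}. Stable versions are given in \cite{MS19,EF21}. These results restrict the growth of the cumulants, not the orders at which they vanish.
\item Janson \cite{Jan88} turned Marcinkiewicz's theorem into a central limit theorem in which finitely many cumulants may be ignored. See also \cite{Gri92} and the survey \cite{DJS22}.
\item Chen, De and Servedio \cite{CDS20} pointed out that the theorem says nothing about the spacing of the nonzero cumulants of a nonnormal law. They bounded this spacing for laws with bounded support.
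\end{enumerate}
We are not aware of a published characterizing set which omits infinitely many even numbers. Once infinitely many even cumulants are free, the two series above may diverge, and the theory of gap series does not apply directly.

Here we solve the problem of how large a characterizing set has to be, in three senses.
\begin{enumerate}
\item (Arbitrary sets, Theorem \ref{thm-dense}.) Every set of density one is characterizing. Equivalently, the nonzero cumulants of a nonnormal law have positive upper density. No density smaller than one suffices.
\item (Random sets, Theorem \ref{thm-random}.) Let $Z$ contain each $k$ independently with probability $k^{-\alpha}$. Almost surely $Z$ is characterizing if $\alpha<(3-\sqrt5)/2$, and is not if $\alpha>(3-\sqrt5)/2$. The critical size is thus $Z(n)=n^{(\sqrt5-1)/2}$.
\item (The smallest sets, Theorem \ref{thm-min}.) For every $\eps>0$ some set with $Z(n)=O(n^{1/2+\eps})$ is characterizing, and no set with $Z(n)=O(n^{1/2-\eps})$ is.
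\end{enumerate}
It follows that in Janson's theorem one may ignore the cumulants on any set of density zero (Corollary \ref{clt}).

\subsection{Reader's guide}
Section \ref{S2} collects the tools shared by the three theorems:
\begin{itemize}
\item the reduction to symmetric variables (Subsection \ref{S21});
\item positivity of the cumulants after a record of the moments (Subsection \ref{S22});
\item interpolation of Taylor coefficients (Subsection \ref{S23});
\item a criterion for the existence of a representing measure (Subsection \ref{S24}).
\end{itemize}
Sets of density one are treated in Section \ref{S3}, random sets in Section \ref{S4}, and the smallest sets in Section \ref{S5}.

\section{Preliminaries}\label{S2}

We write $\DD$ for the open unit disc, $\Pi=\{\re z<1\}$, and $\TT=\RR/2\pi\ZZ$ with its normalized measure. For $t\in\TT$, $|t|$ is the distance to $0$ and $\|t\|$ is the distance to $\{0,\pi\}$. We put $\angle z=\|\arg z\|$. The positive constants $c,C$ may change from line to line. An estimate containing the letter $B$ holds for every $B\in\NN$, with constants depending on $B$.

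If $h$ is smooth and supported in $[-2,2]$, $T\ge1$ and $x\in\RR$, then summation by parts gives
\begin{equation}\label{sbp}
\Big|\sum_{k\in\ZZ} h\Big(\frac{k-x}{T}\Big)e^{ikt}\Big|\le \frac{CT}{(1+T|t|)^{B}}\max_{j\le B}\|h^{(j)}\|_\infty .
\end{equation}
We fix two smooth nonnegative functions $\varphi$ and $\psi$. The first is supported in $[1/2,2]$ and satisfies $\sum_{N=1,2,4,\ldots}\varphi(x/N)=1$ for $x\ge1$. The second is supported in $(-1,1)$ and satisfies $\sum_{v\in\ZZ}\psi(x-v)=1$, so that $\psi(0)=1$.

\subsection{Symmetric variables}\label{S21}
Put
\[
a_k=\frac{m_k}{k!},\qquad b_k=\frac{\kappa_k}{k!},\qquad M(z)=\sum_{k\ge0}a_kz^k,\qquad K(z)=\sum_{k\ge1}b_kz^k,
\]
and let $R\in[0,\infty]$ be the radius of convergence of $K$. We use three classical results.

\begin{theorem}\label{classical}
\begin{enumerate}
\item \cite{Cra36} If a sum of two independent variables is normal, then both are normal.
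\item \cite{Mar39} If $\EE e^{zX}$ is the exponential of a polynomial, then $X$ is normal.
\item \cite{Fab96} If a power series has a finite positive radius of convergence and the indices of its nonzero coefficients have density zero, then every point of its circle of convergence is singular.
\end{enumerate}
\end{theorem}

Let $X'$ be an independent copy of $X$. The odd cumulants of $X-X'$ vanish, and the even ones are twice those of $X$. By Cram\'er's theorem, to prove that $Z$ is characterizing it is enough to consider symmetric $X$.

Let $X$ be symmetric and $R>0$. Then $M=e^K$ converges for $|z|<R$. Hence $M(z)=\EE e^{zX}$ is holomorphic in the strip $|\re z|<R$, the function $K$ is nonnegative and nondecreasing on $[0,R)$, and we have the \textbf{ridge inequality} (see \cite{LO77})
\begin{equation}\label{ridge}
\log|M(z)|\le K(r)\quad\text{for }|\re z|\le r<R.
\end{equation}

\subsection{Records of the moments}\label{S22}
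Put
\[
w_k=(2k)^{-4},\qquad \ell(n)=\tfrac12\sqrt{n\log n}.
\]
Note that $w_2+w_4+\cdots<1/200$. For a nonconstant symmetric $X$ and even $k\ge2$, define $r_k>0$ by $a_kr_k^k=w_k$. An even $n$ is a \textbf{record} if $r_n\le r_j$ for all even $j\le n$. If $R=0$, then $M$ also diverges, so $\liminf r_k=0$ and there are infinitely many records.

The next lemma is a form of the principle of one big jump; compare \cite{FK07}. The use of a Banach algebra for such statements goes back to \cite{CNW73}.

\begin{lemma}\label{jump}
Let $X_\nu$ be symmetric variables and let $n=n_\nu\to\infty$ be even. Suppose that the numbers $a_j=a_j(X_\nu)$ satisfy the following conditions.
\begin{enumerate}
\item $a_n=w_n$, $a_{n-2}\le w_{n-2}$, and $a_j\le Cw_j$ for $1\le j\le n$, with $C$ independent of $\nu$.
\item For fixed $j$ we have $a_j\to x_j$, and $x(z)=\sum_j x_jz^j$ has no zeros in $\overline\DD$.
\end{enumerate}
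Then for large $\nu$ we have $b_k(X_\nu)\ge n^{-5}$ for all even $k\in[n,n+\ell(n)]$.
\end{lemma}

\begin{proof}
Choose any even $k=k_\nu\in[n,n+\ell(n)]$. It is enough to prove that $b_k\ge cn^{-17/4}$ along a subsequence.

Let $\rho\le1$ be the largest number with $a_j\rho^j\le w_j$ for $n\le j\le k$, and let equality hold at $j=n'$. Replace $(X_\nu,n)$ by $(\rho X_\nu,n')$ and pass to a subsequence on which $\rho$ converges. The hypotheses persist, and a positive lower bound for $b_k\rho^k$ is also one for $b_k$. So we may assume that $a_j\le Cw_j$ for $1\le j\le k$. Write $\ell=\ell(n)$.

\medskip\noindent\textbf{Claim 1.} We have $a_k\ge cn^{-17/4}$, and $a_{k-i}\le C(1+i)a_k$ for $0\le i\le k/2$.

\medskip
The ratios $m_{j+2}/m_j$, $j$ even, are nondecreasing. Hence for even $j\in[n,k-2]$,
\[
\frac{a_j}{a_{j+2}}\le\frac{k^2}{n(n-1)}\cdot\frac{a_{n-2}}{a_n}\le e^{(2\ell+C)/n}.
\]
Thus $a_{k-i}\le Ce^{i\ell/n}a_k$ for $i\le k-n$. Since $e^{\ell^2/n}=n^{1/4}$, the choice $i=k-n$ gives the first assertion. For $k-n<i\le k/2$ we have $a_{k-i}\le Cw_n=Ca_n$. So $a_{k-i}\le Ce^{\min(i,\ell)\ell/n}a_k$ for all $i\le k/2$. The exponential is bounded if $i\le n^{1/4}$, and it never exceeds $n^{1/4}$. This proves Claim 1.

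\medskip\noindent\textbf{Claim 2.} Write $1/M=\sum c_iz^i$ and $1/x=\sum y_iz^i$. Then $|c_i|\le C(1+i)^{-7/2}$ for $i\le k$, and $c_i\to y_i$ for fixed $i$.

\medskip
The power series with coefficients $o(j^{-7/2})$, with the corresponding weighted supremum norm, form a Banach algebra in which polynomials are dense. Its characters are the evaluations on $\overline\DD$, so $x$ is invertible. The polynomials $\sum_{j\le k}a_jz^j$ converge to $x$ in this algebra. Hence their inverses converge to $1/x$, which proves Claim 2.

\medskip
From $K'=M'/M$ we get
\[
\frac{b_k}{a_k}=\sum_{i=0}^{k-1}c_i\,\frac{(k-i)a_{k-i}}{ka_k}.
\]
The terms with $i>k/2$ add up to $O(k^{-7/2}/(ka_k))=O(n^{-1/4})$. The other terms are bounded by $C(1+i)^{-5/2}$, and they vanish for odd $i$.

Let $\pi_\nu$ be the law of $k/|X_\nu|$ under the probability $X_\nu^k\,d\PP/m_k$. For fixed even $i$,
\[
\frac{a_{k-i}}{a_k}=(1+o(1))\int t^i\,d\pi_\nu(t).
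\]
By Claim 1, a subsequence of $\pi_\nu$ converges, with all moments, to a probability $\pi_\infty$ on $[0,1]$. Along this subsequence
\[
\frac{b_k}{a_k}\to\sum_i y_i\int t^i\,d\pi_\infty=\int\frac{d\pi_\infty(t)}{x(t)}\ge\frac1{x(1)}>0.
\]
The lower bound for $a_k$ in Claim 1 finishes the proof.
\end{proof}

\begin{corollary}\label{record}
There is an absolute constant $n_0$ such that, if $n\ge n_0$ is a record of a symmetric $X$, then $b_kr_n^k\ge n^{-5}$ for all even $k\in[n,n+\ell(n)]$.
\end{corollary}

\begin{proof}
Otherwise take counterexamples with $n\to\infty$ and apply Lemma \ref{jump} to a subsequence of the variables $r_nX$. Any limit $x$ satisfies $|x-1|<1/200$ on $\overline\DD$.
\end{proof}

\subsection{Interpolation of Taylor coefficients}\label{S23}
As in the classical proofs of gap theorems \cite{Bie55}, we view the coefficients of a power series as values of a holomorphic function. Put
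\[
\Omega=\{z\colon |\re z|\le1,\ |z|\le2\},\qquad \eta=\tfrac12e^{-1200}.
\]
Let $n$ be even and $0<L\le n/2$, and put $D=\lceil L^2/(400n)\rceil$. By \textbf{$(n,L)$-nodes} we mean even integers $k_1<\cdots<k_D$ in $[n,n+\eta L]$ with $k_{i+1}-k_i\ge\eta L/(10D)$.

\begin{remark}\label{nodes}
If $n$ is large and $\sqrt n\le L\le\eta n$, then $D\le\eta L/8$. Hence every set of at least $\eta L/4$ even integers in $[n,n+\eta L]$ contains $(n,L)$-nodes: take every $\lfloor\eta L/(4D)\rfloor$-th element.
\end{remark}

\begin{lemma}\label{interp}
Let $F=\sum F_kz^k$ be even and holomorphic near $\Omega$, with $|F|\le1$ on $\Omega$. Let $k_i$ be $(n,L)$-nodes and $\Lambda=L^2/n$. Then
\[
|F_n|\le e^{4+\Lambda/100}\max_i|F_{k_i}|+2e^{-\Lambda}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the right half of $\partial\Omega$ and
\[
\Psi(s)=\frac1{\pi i}\int_\Gamma F(z)z^{-s-1}\,dz .
\]
This function is entire, and $\Psi(k)=F_k$ for even $k\ge0$. On $\Gamma$ we have $\log|z|\ge(\arg z)^2/4$, so $|z^{-s}|\le\exp((\im s)^2/\re s)$ for $\re s>0$. Therefore $|\Psi(s)|\le2e^{2\Lambda}$ for $|s-n|\le L$.

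Interpolate $\Psi$ at the nodes by a polynomial of degree less than $D$. By Hermite's formula on the circle $|s-n|=L$, the error at $n$ is at most $2e^{2\Lambda}(2\eta)^D\le2e^{-\Lambda}$. The absolute values of the Lagrange polynomials at $n$ add up to at most
\[
\sum_{i=1}^D\frac{(10D)^{D-1}}{(i-1)!\,(D-i)!}=\frac{(20D)^{D-1}}{(D-1)!}\le(20e)^D\le e^{4+\Lambda/100}.\qedhere
\]
\end{proof}

\begin{proposition}\label{entire}
Let $X$ be symmetric and nonnormal, with $R=\infty$. Then there are arbitrarily large even $n$ such that, whenever $\sqrt n\log n\le L\le n/2$, the cumulants do not all vanish on any system of $(n,L)$-nodes.
\end{proposition}

\begin{proof}
By Marcinkiewicz's theorem $K$ is not a polynomial. By \eqref{ridge} and the Borel--Carath\'eodory inequality, $K(r)$ grows faster than every power of $r$. Since $\sum_{k\text{ even}}k^{-2}<1$, for every $r$ there is an even $n$ with $b_nr^n\ge K(r)/n^2$. Necessarily $n\to\infty$ as $r\to\infty$.

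The map $\tan(\pi z/4)$ takes the strip $|\re z|<1$ onto $\DD$, and takes $(1-1/n)\Omega$ into the disc of radius $1-c/n$. As $\re K(rz)\le K(r)$ in the strip, the Borel--Carath\'eodory inequality gives $|K(rz)|\le CnK(r)$ on $(1-1/n)\Omega$. The function
\[
F(z)=\frac{K((1-1/n)rz)}{CnK(r)}
\]
satisfies the hypotheses of Lemma \ref{interp}, and $F_n\ge cn^{-3}>2e^{-\log^2n}$ for large $n$. So the numbers $F_{k_i}$ are not all zero.
\end{proof}

\subsection{Existence of a representing measure}\label{S24}
Let $0<\gamma<1$ and write $(1-z)^{-\gamma}=\sum_n\beta_nz^n$, so that $0<\beta_n=O(n^{\gamma-1})$. On $\Pi$ define
\begin{equation}\label{K0}
K_0(z)=\frac{z^2}2+\Big(\frac{2-z}{1-z}\Big)^\gamma-2^\gamma=\frac{z^2}2+\sum_{n\ge1}\beta_n\big((2-z)^{-n}-2^{-n}\big).
\end{equation}
Each $(2-z)^{-n}$ is the Laplace transform of a positive measure. So $e^{K_0}$ is the moment generating function of the sum of a standard normal variable and an independent compound Poisson variable. Our counterexamples will be perturbations of this law.

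\begin{lemma}\label{positive}
Let $0<\gamma'<\gamma$ and $C_0>0$. There is $\eps_1\in(0,1)$ with the following property. Let $H$ be holomorphic in $\Pi$ and real on the real axis, with $H(0)=1$, and suppose that
\begin{enumerate}
\item $|H(z)|\le C_0\exp\big(C_0(1-\re z)^{-\gamma'}\big)$ in $\Pi$;
\item $|H(z)-1|\le\eps_1$ if $z\in\DD$ or $\re z\le1-\eps_1$.
\end{enumerate}
Then $e^{K_0}H$ is the moment generating function of a nonnormal variable.
\end{lemma}

\begin{proof}
We use exponential tilting. For $t<1$ put $\delta=1-t$, $\sigma^2=K_0''(t)$ and
\[
\phi_t(y)=\exp\big(K_0(t+iy)-K_0(t)-iyK_0'(t)\big).
\]
This is the characteristic function of a law with a standard normal component. Hence $|\phi_t(y)|\le e^{-y^2/2}$, and $\int\phi_t\,dy$ is positive and continuous in $t$. For $z=t+iy$ we have
\[
\Big|\frac{2-z}{1-z}\Big|^2=\Big(1+\frac1\delta\Big)^2\,\frac{1+y^2/(1+\delta)^2}{1+y^2/\delta^2}.
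\]
Therefore, for $\delta\le1$,
\begin{equation}\label{phit}
|\phi_t(y)|\le\exp\big(-y^2/2-c\,\delta^{-\gamma}\min(1,y^2/\delta^2)\big).
\end{equation}

As $t\to1$ we have $\sigma^2\asymp\delta^{-\gamma-2}$, and as $t\to-\infty$ we have $\sigma\to1$. In both limits $|K_0'''(t+iy)|\le K_0'''(t)=o(\sigma^3)$. Thus $\phi_t(y/\sigma)\to e^{-y^2/2}$ pointwise, and by the bounds above also in $L^1$. Consequently
\[
\sigma\int\phi_t\,dy\ge c,\qquad \sigma\int|\phi_t|\,dy\le C\qquad\text{for all }t<1.
\]
If $\delta<1$ and $|y|\le\delta$, then $t+iy\in\DD$. So (1), (2) and \eqref{phit} give
\[
\sigma\int|\phi_t(y)|\,|H(t+iy)-1|\,dy\le C\eps_1+C\sup_{\delta<\eps_1}\delta^{-2}\exp\big(C_0\delta^{-\gamma'}-c\,\delta^{-\gamma}\big).
\]
For small $\eps_1$ it follows that $\int\phi_t(y)H(t+iy)\,dy>0$ for every $t<1$.

By Cauchy's theorem the real function
\[
f(x)=\frac1{2\pi}\int_\RR(e^{K_0}H)(t+iy)\,e^{-(t+iy)x}\,dy
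\]
does not depend on $t<1$. The function $K_0'$ maps $(-\infty,1)$ onto $\RR$, and choosing $t$ with $K_0'(t)=x$ shows that $f(x)>0$. Moreover $f(x)=O(e^{-tx})$ for each $t<1$. By Fourier inversion, $f$ is a probability density with moment generating function $e^{K_0}H$. This function is unbounded on $(0,1)$, so the law is not normal.
\end{proof}

\section{Vanishing cumulants on a set of density one}\label{S3}

This section contains the analogue of Fabry's gap theorem for cumulants and the resulting central limit theorem.

\begin{theorem}\label{thm-dense}
Every set of density one is characterizing.
\end{theorem}

The main step is to exclude a divergent cumulant series.

\begin{proposition}\label{many}
There are absolute constants $\eps_0>0$ and $n_1$ such that, if $n\ge n_1$ is a record of a symmetric $X$, then at least $\eps_0n$ even $k\in[n,3n]$ satisfy
\begin{equation}\label{large}
|b_k|r_n^k\ge e^{-k}.
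\end{equation}
\end{proposition}

\begin{proof}
For a large record $n$, let $n'\le\infty$ be the next record and put
\[
L=L(n)=\min(n'-n,\,2\lfloor\eta n/2\rfloor),\qquad \Lambda=L^2/n.
\]

\noindent\textbf{Claim.} At least $\eta L/4$ even $k\in[n,n+L)$ satisfy \eqref{large}.

\medskip
If $\Lambda\le200\log n$, then $L\le30\ell(n)$ and the Claim follows from Corollary \ref{record}. Let $\Lambda>200\log n$. Rescale $X$ so that $r_n=1$, and put $N=n+L-2$. Then $a_j\le w_j$ for $1\le j\le N$.

Let $\widetilde M=\sum\widetilde a_jz^j$ be the moment generating function of $X\mathbf 1_{\{|X|\le N\}}$. For $z\in\Omega$ and real $|x|\le N$,
\[
|\cosh(zx)-1|\le4(\cosh x-1)\le12\sum_{j=2,4,\ldots,N}\frac{x^j}{j!}.
\]
The first inequality follows from $\cosh(zx)-1=z^2\int_0^x(x-t)\cosh(zt)\,dt$. For the second, the ratio of the omitted terms to the retained ones increases with $|x|$, and at $x=N$ it tends to $1$ as $N\to\infty$. Thus $|\widetilde M-1|\le12/200$ on $\Omega$, and Lemma \ref{interp} applies to $F=\log\widetilde M$.

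For even $j\le n+L/2$ we have
\[
0\le a_j-\widetilde a_j\le\frac{N^{j-N}m_N}{j!}=a_N\prod_{i=j+1}^N\frac iN\le\exp\Big(-\frac{(N-j)(N-j-1)}{2N}\Big)\le e^{-\Lambda/10}.
\]
In the convolution algebra $\ell^1$ the logarithm is $2$-Lipschitz on the ball of radius $1/2$ about $1$. Applying this to the Taylor polynomials of degree $k\le n+L/2$ we get
\[
|b_k-F_k|\le2ne^{-\Lambda/10}\le e^{-\Lambda/20}.
\]

The interval $[n,n+\eta L]$ contains at least $\eta L/2$ even numbers. If the Claim fails, then \eqref{large} fails for at least $\eta L/4$ of them. By Remark \ref{nodes} there are nodes with $|F_{k_i}|\le2e^{-\Lambda/20}$. Lemma \ref{interp} now gives $|b_n|\le Ce^{-\Lambda/25}\le Cn^{-8}$, contrary to Corollary \ref{record}. This proves the Claim.

\medskip
Consider all records $m\in[n,2n]$. They satisfy $r_m\le r_n$, and the intervals $[m,m+L(m))$ are disjoint and lie in $[n,3n]$. Either these intervals cover $[n,2n]$, or one of them has length at least $\eta n/2$. In both cases the Claim gives the result with $\eps_0=\eta^2/8$.
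\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dense}]
Let $Z$ have density one, and suppose that a symmetric nonnormal $X$ satisfies \eqref{vanish}.

\medskip\noindent\textbf{Case 1:} $R=0$. There are infinitely many records. By Proposition \ref{many} the nonzero cumulants have positive upper density, a contradiction.

\medskip\noindent\textbf{Case 2:} $0<R<\infty$. The function $M$ is holomorphic near $iR$, so it is nonzero at some nearby point of the circle $|z|=R$. Then $K$ continues through this point, contrary to Fabry's theorem.

\medskip\noindent\textbf{Case 3:} $R=\infty$. By Remark \ref{nodes}, $Z$ contains $(n,\eta n)$-nodes for all large even $n$. This contradicts Proposition \ref{entire}.
\end{proof}

\begin{example}\label{ex}
\begin{enumerate}
\item Let $q\ge4$ be even and let $\mathrm{He}_q$ be the Hermite polynomial. For small $\eps>0$, the function $(2\pi)^{-1/2}e^{-x^2/2}(1+\eps\mathrm{He}_q(x))$ is a density with $M(z)=e^{z^2/2}(1+\eps z^q)$. So $\NN\setminus q\NN$, which has density $1-1/q$, is not characterizing. Thus Theorem \ref{thm-dense} is sharp.
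\item The sum of a random sign and an independent hyperbolic secant variable has $M(z)=\cosh z/\cos z$. Since $M(z)M(iz)=1$, its cumulants vanish on $4\NN$.
\end{enumerate}
\end{example}

For cofinite $Z$ the next statement is Janson's theorem \cite{Jan88}.

\begin{corollary}\label{clt}
Let $Z\subseteq\{3,4,\ldots\}$ have density one. Suppose that $\kappa_1(X_\nu)\to0$, $\kappa_2(X_\nu)\to1$, and $\kappa_k(X_\nu)\to0$ for each $k\in Z$. Then $X_\nu$ converges to the standard normal law, in distribution and with all moments.
\end{corollary}

\begin{proof}
Let $Y_\nu=X_\nu-X_\nu'$ and $r_j=r_j(Y_\nu)$. Note that $r_2$ is bounded. Choose $n_2\ge n_1$ so that for $n\ge n_2$ fewer than $\eps_0n$ integers of $[n,3n]$ lie outside $Z$. If $n\ge n_2$ is a record of $Y_\nu$, then Proposition \ref{many} gives $k\in Z\cap[n,3n]$ with $|b_k(Y_\nu)|\ge(er_2)^{-k}$. For fixed $n$ this happens for only finitely many $\nu$.

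Put $s_\nu=\min_{j\le n_2}r_j$. We have shown that for each even $j$, $r_j\ge s_\nu$ for large $\nu$. So every moment of $s_\nu Y_\nu$ is bounded. Each subsequential limit has $a_j=w_j$ for some $j\le n_2$, and hence has positive variance. Therefore $s_\nu$ is bounded away from zero. Every moment of $Y_\nu$ is then bounded, and by Jensen's inequality so is every moment of $X_\nu$. By Theorem \ref{thm-dense}, each subsequential limit of $X_\nu$ is standard normal.
\end{proof}

\section{Vanishing cumulants on a random set}\label{S4}

For $\alpha>0$ let $Z_\alpha$ contain each $k\in\NN$ independently with probability $k^{-\alpha}$. If $\alpha<1$, then $Z_\alpha(n)\asymp n^{1-\alpha}$ almost surely.

\begin{theorem}\label{thm-random}
Let $\alpha_*=(3-\sqrt5)/2$.
\begin{enumerate}
\item If $\alpha<\alpha_*$, then $Z_\alpha$ is almost surely characterizing.
\item If $\alpha>\alpha_*$, then $Z_\alpha$ is almost surely not characterizing.
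\end{enumerate}
\end{theorem}

From now on $\tau\in(1/3,1/2)$ is a parameter and $\theta=N^{-\tau}$. Note that $N\theta^2$ is a positive power of $N$.

\subsection{Regular sets}
We call $Z$ \textbf{$\tau$-regular} if it has the following two properties.
\begin{enumerate}
\item[(R1)] For all large $n$, the interval $[n,n+n^\tau]$ contains an even element of $Z$.
\item[(R2)] If $N$ is a large power of $2$, $f$ is a trigonometric polynomial with frequencies in $[1,2N]\setminus Z$, and $E\subseteq\TT$ has measure at most $2\theta$, then
\[
\|f\|_2\le N^{\tau/2}\int_{\TT\setminus E}|f|.
\]
\end{enumerate}
A set containing a $\tau$-regular set is $\tau$-regular.

We need the restricted isometry property of random Fourier matrices, due to Cand\`es and Tao \cite{CT06} and Rudelson and Vershynin \cite{RV08}, in the following form.

\begin{theorem}\cite[Theorem 12.31]{FR13}\label{rip}
There is an absolute constant $C$ with the following property. Let $m\ge Cs\log^4Q$, and let $k_1,\ldots,k_m$ be independent and uniform in $\{1,\ldots,Q\}$. With probability at least $1-Q^{-\log^3Q}$, every $v\in\CC^Q$ with at most $s$ nonzero entries satisfies
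\[
\tfrac12\|v\|_2^2\le\frac1m\sum_{l=1}^m\Big|\sum_{j=1}^Qv_je^{-2\pi ijk_l/Q}\Big|^2\le\tfrac32\|v\|_2^2.
\]
\end{theorem}

\begin{lemma}\label{regular}
If $\alpha<\tau$, then $Z_\alpha$ is almost surely $\tau$-regular.
\end{lemma}

\begin{proof}
Property (R1) fails at $n$ with probability at most $\exp(-cn^{\tau-\alpha})$, which is summable.

For (R2) put $Q=2N$. Take a Poisson number, with mean $Q^{1-\alpha}$, of uniform samples from $\{1,\ldots,Q\}$. They hit each point independently with probability at most $Q^{-\alpha}$, so they can be coupled to lie in $Z_\alpha$. Outside events of summable probability there are at least $Q^{1-\alpha}/2$ samples, and the conclusion of Theorem \ref{rip} holds for them with $s\asymp Q^{1-\alpha}/\log^4Q$.

Let $v=(f(2\pi j/Q))_j$. The sampled Fourier coefficients of $v$ vanish. Order the entries by decreasing modulus and split $v$ into blocks $v^{(0)},v^{(1)},\ldots$ of $s$ entries. Then $\sum_{i\ge1}\|v^{(i)}\|_2\le s^{-1/2}\|v\|_1$, and Theorem \ref{rip} gives $\|v^{(0)}\|_2\le\sqrt3\sum_{i\ge1}\|v^{(i)}\|_2$. Thus $\|v\|_2\le3s^{-1/2}\|v\|_1$.

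We have $\|v\|_2=\sqrt Q\,\|f\|_2$, and $\|v\|_1\le CQ\|f\|_1$ by Bernstein's inequality. Hence
\[
\|f\|_2\le CN^{\alpha/2}\log^2N\,\Big((2\theta)^{1/2}\|f\|_2+\int_{\TT\setminus E}|f|\Big),
\]
which implies (R2) for large $N$.
\end{proof}

\subsection{Cumulants and the zeros of $M$}
Let $X$ be symmetric with $R=1$, and let $0<r<1$. Since $\cos x\le1-0.4x^2$ on $[0,\pi/2]$,
\begin{equation}\label{geom}
|z|\le1+\theta^2/10\ \text{ and }\ \angle z\ge\theta\quad\text{imply}\quad|\re z|\le1-0.3(\angle z)^2.
\end{equation}
Let $\cV=\cV(r,N)$ be the multiset of zeros $\zeta$ of $M(rz)$ with $|\zeta|\le1+\theta^2/10$ and $\angle\zeta>\theta$. All zeros of $M(rz)$ satisfy $|\zeta|\ge1/r$.

\begin{lemma}\label{zeros}
The following statements hold for large $N$, uniformly in $r$.
\begin{enumerate}
\item $|\cV|\le CN^\tau K\big(r(1-\theta^2/10)\big)$.
\item There are numbers $\chi_\zeta\in[0,1]$ and complex measures $\mu_0,\mu_1$ of total variation at most $CN^2K(r)$ such that, for $k\ge1$,
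\begin{equation}\label{repr}
b_kr^k=-\frac1k\sum_{\zeta\in\cV}\chi_\zeta\zeta^{-k}+\int z^{-k}\,d\mu_0+\frac1k\int z^{-k}\,d\mu_1 .
\end{equation}
On the supports of the measures we have $|z|\ge1-2/N$, and either $\angle z\le\theta$ or $|z|\ge1+\theta^2/20$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u(z)=\log|M(rz)|$ and $1/2\le s\le1$. The function $\omega(z)=e^{i\pi z/(2s)}$ maps the strip $|\re z|<s$ onto the right half-plane. For real $x$ and $|\zeta|\le2$ in the strip, its Green function therefore satisfies
\[
g(x,\zeta)=\frac12\log\Big(1+\frac{4\re\omega(x)\re\omega(\zeta)}{|\omega(x)-\omega(\zeta)|^2}\Big)\ge c\min\Big(1,\frac{(s-|x|)(s-|\re\zeta|)}{|x-\zeta|^2}\Big).
\]
Since $u(x)\ge0$, Jensen's formula and \eqref{ridge} give $\sum_\zeta g(x,\zeta)\le K(rs)$, where the sum is over the zeros in the strip.

Take $s=1-\theta^2/10$ and $x=s-\theta$. For $\zeta\in\cV$ with $\re\zeta\ge0$ we have $|x-\zeta|\le C\angle\zeta$, and $s-\re\zeta\ge0.2(\angle\zeta)^2$ by \eqref{geom}. So $g(x,\zeta)\ge c\theta$. As $M$ is even, (1) follows. The choice $s=1$, $x=0$ shows likewise that at most $CNK(r)$ zeros satisfy $|\zeta|\le2$ and $|\re\zeta|\le1-1/N$.

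The function $K(r)-u$ is nonnegative and superharmonic in $|\re z|<1$, and equals $K(r)$ at $0$. Transfer it to $\DD$ by $\tan(\pi z/4)$, whose derivative is bounded below on $\Omega$. The mean value inequality then gives $\int_\Omega|u|\,dA\le CK(r)$.

Let $\chi(z)=\chi_1(|\re z|)\chi_2(|z|)$, where $\chi_1$ decreases smoothly from $1$ to $0$ on $[1-2/N,1-1/N]$, and $\chi_2$ does so on $[1+\theta^2/20,1+\theta^2/10]$. We may take the derivatives of $\chi$ of order at most two to be $O(N^2)$. Apply Green's formula to $u$ and $\chi z^{-k}$ outside a small circle about $0$. We have $\Delta u=2\pi\sum_\zeta\delta_\zeta$, and $u=\re\sum_j b_jr^jz^j$ on the small circle. The result is
\[
kb_kr^k=-\sum_\zeta\chi(\zeta)\zeta^{-k}+\frac1{2\pi}\int u\,\big(z^{-k}\Delta\chi-4kz^{-k-1}\bar\partial\chi\big)\,dA.
\]
Divide by $k$ and include the zeros with $\angle\zeta\le\theta$ in $\mu_1$. The two preceding paragraphs bound the total variations, and \eqref{geom} gives the statement on the supports.
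\end{proof}

\begin{proposition}\label{growth}
Let $Z$ be $\tau$-regular, and let a symmetric nonnormal $X$ satisfy \eqref{vanish}. Then $0<R<\infty$. If $X$ is rescaled so that $R=1$, and $K_*(t)=1+K(1-1/t)$ for $t\ge1$, then:
\begin{enumerate}
\item $K_*(t)=O(t^\gamma)$ for every $\gamma>\dfrac{3\tau-1}{2(1-2\tau)}$;
\item $K_*(t)$ is not $O(t^\gamma)$ for any $\gamma<\dfrac{1-2\tau}{2\tau}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Corollary \ref{record} and (R1) exclude $R=0$. For $L=\sqrt n\log n$, divide $[n,n+\eta L]$ into $2D$ equal parts. They are much longer than $n^\tau$, so by (R1) we can choose $(n,L)$-nodes in $Z$, one in every second part. Proposition \ref{entire} then excludes $R=\infty$.

Let $R=1$. For $N$ a power of $2$ put
\[
f_N(t)=\sum_k\varphi(k/N)b_kr^ke^{ikt},\qquad S_N(r)=\sum_k\varphi(k/N)|b_k|r^k.
\]

\noindent\textbf{Claim.} Fix $\eps>0$. For large $N$ and all $r\in(0,1)$,
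\begin{equation}\label{SN}
S_N(r)\le CN^{(\tau-1)/2}r^{N/4}|\cV|+CN^{-B}K(r).
\end{equation}
If $|\cV|\le N^{1-\tau-\eps}$, then the first term can be omitted.

\medskip
For $|z|\ge1-2/N$ and $j\in\{0,1\}$, every derivative of $h(x)=\varphi(x)x^{-j}|z|^{-Nx}$ is $O(|z|^{-N/4})$. Insert \eqref{repr} into $f_N$ and use \eqref{sbp}. Outside $E=\{\|t\|\le2\theta\}$ we obtain
\[
|f_N(t)|\le Cr^{N/4}\sum_{\zeta\in\cV}(1+N|t-\arg\zeta|)^{-B}+CN^{-B}K(r).
\]
Now \eqref{SN} follows from $S_N(r)\le(2N)^{1/2}\|f_N\|_2$ and (R2).

If $|\cV|\le N^{1-\tau-\eps}$, add to $E$ the arcs $|t-\arg\zeta|\le N^{\eps-1}$, $\zeta\in\cV$. The enlarged set still has measure at most $2\theta$. Since $|\cV|\le CN^\tau K(r)$, we have $|f_N|\le CN^{-B}K(r)$ outside it. This proves the Claim.

\medskip
To prove (1), let $r=1-1/t$ with $t$ large, and use $K(r)\le\sum_NS_N(r)$. The terms with $N$ below a large constant are bounded. For the remaining $N$, the last terms in \eqref{SN} add up to at most $K(r)/4$. Because of the factor $r^{N/4}$, so do the first terms with $N>t^{1+\eps}$. For $N\le t^{1+\eps}$ we use $|\cV|\le CN^\tau K_*(10N^{2\tau})$. Altogether, for large $t$,
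\[
K_*(t)\le Ct^pK_*(t^q),\qquad p=\tfrac12(1+\eps)(3\tau-1),\quad q=2\tau(1+2\eps).
\]
If $\gamma$ is as in (1) and $\eps$ is small, then $q<1$ and $p+q\gamma<\gamma$. Hence $K_*(t)t^{-\gamma}\le K_*(t^q)t^{-q\gamma}$ for large $t$, and (1) follows by iteration.

Suppose that (2) fails. Then for some $\eps>0$ and large $N$ we have $|\cV|\le CN^{\tau+2\tau\gamma}\le N^{1-\tau-\eps}$. By the Claim, $S_N(r)\le CN^{-B}K(r)$. Summing over $N$ shows that $K(r)$ is bounded, and letting $r\to1$ gives $b_k=O(k^{-B})$.

Thus $K$ is smooth on $\overline\DD$. Hence $M=e^K$ has no zeros there, and $a_k=O(k^{-5})$. The radius of convergence of $M$ is exactly $1$, since otherwise $R>1$. Consequently $r_k>1$ for all $k\ge k_0$, say, and $\liminf r_k=1$. So there are infinitely many $n$ with $r_n=\min_{k_0\le j\le n}r_j$, and $r_n\to1$ along them. Lemma \ref{jump} applies to the variables $r_nX$, with $x=M$. Its conclusion contradicts (R1) and \eqref{vanish}.
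\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-random}(1)]
Choose $\tau$ with $\max(\alpha,1/3)<\tau<\alpha_*$. Then $\tau^2-3\tau+1>0$, which is equivalent to
\[
\frac{3\tau-1}{2(1-2\tau)}<\frac{1-2\tau}{2\tau}.
\]
So the two conclusions of Proposition \ref{growth} are incompatible, and every $\tau$-regular set is characterizing. It remains to apply Lemma \ref{regular}.
\end{proof}

\subsection{A nonnormal law above the threshold}
We cancel the coefficients of $K_0$ on $Z$ by adding polynomials $P_N$ which are small on $\DD$. Outside $\DD$ the functions $e^{P_N}$ grow too fast for Lemma \ref{positive}. We therefore replace them by rational functions of moderate growth, and remove the resulting errors by a fixed point argument.

\begin{proof}[Proof of Theorem \ref{thm-random}(2)]
Write $Z=Z_\alpha$ and choose $\tau$ with $\alpha_*<\tau<\min(\alpha,1/2)$. Since $\tau^2-3\tau+1<0$, there are $\tau'\in(1/3,\tau)$ and $\gamma$ with
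\[
\gamma':=\frac{1-2\tau'}{2\tau'}<\gamma<\frac{1-\tau}2 .
\]
Put $\eps=\frac13\big(\frac{1-\tau}2-\gamma\big)$. By Cauchy's formula around the cut $[1,2]$, the $k$-th Taylor coefficient of $K_0$ is, for $k\ge3$,
\[
e_k=\frac{\sin\pi\gamma}\pi\int_1^2\Big(\frac{2-x}{x-1}\Big)^\gamma x^{-k-1}\,dx .
\]
As a function of real $k$, it has $i$-th derivative $O(k^{\gamma-1-i})$ for each $i\ge0$.

For large $v\in\NN$ let $I_v=\{k\in\NN\colon|k^{1-\tau}-v|<1\}$. This is an interval of length $\asymp j_v^\tau$ around $j_v=v^{1/(1-\tau)}$. It misses $Z$ with probability $p_v\to1$, because $\tau<\alpha$. Put
\[
\xi_v=p_v^{-1}\mathbf 1_{\{I_v\cap Z=\emptyset\}}-1,\qquad Q_v(z)=\sum_k e_k\,\psi(k^{1-\tau}-v)\,z^k.
\]
The $\xi_v$ have mean zero and satisfy $|\xi_v|\le1$. Those with indices of the same parity are independent. If $k\in Z$ is large, then $\xi_v=-1$ whenever $k\in I_v$, and so
\begin{equation}\label{cancel}
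[z^k]\sum_v\xi_vQ_v=-e_k .
\end{equation}

By the Borel--Cantelli lemma, almost surely there is $m$ such that every interval $(j-j^\tau,j+j^\tau)$ contains at most $m$ elements of $Z$. For $j\in Z$ put
\[
L_j(z)=\sum_k\psi\Big(\frac{k-j}{j^\tau}\Big)\Big(\prod_{i\in Z,\ 0<|i-j|<j^\tau}\frac{k-i}{j-i}\Big)z^k .
\]
Then $[z^k]L_j=\delta_{jk}$ for $k\in Z$. By \eqref{sbp},
\begin{equation}\label{QL}
|Q_v(e^{it})|\le\frac{Cj_v^{\gamma-1+\tau}}{(1+j_v^\tau|t|)^B},\qquad |L_j(e^{it})|\le\frac{Cj^{m+1}}{(1+j^\tau|t|)^B}.
\end{equation}

Let $\cN=\{\lceil1.1^i\rceil\colon i\ge i_0\}$, where $i_0$ will be large. If $N'$ is the successor of $N$ in $\cN$, put $J_N=[1.3N,1.3N')$. Let $Z_0=Z\cap\bigcup_NJ_N$ and $b=m+3$. Denote by $\mathcal D$ the set of real sequences $d=(d_j)_{j\in Z_0}$ with $|d_j|\le j^{-b}$. For $d\in\mathcal D$ and $N\in\cN$ define
\[
P_N=\sum_{v\colon j_v\in J_N}\xi_vQ_v+\sum_{j\in Z\cap J_N}d_jL_j .
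\]
The exponents of $P_N$ lie in $(N,1.8N)$. All estimates below are for large $N$ and are uniform in $d$ and $i_0$.

\medskip\noindent\textbf{Claim 1.} Almost surely, $|P_N|\le N^{-\eps}$ on the unit circle, and $P_N(e^{it})=O(N^{-B})$ for $|t|\ge N^{-\tau'}/4$.

\medskip
The second assertion follows from \eqref{QL}, since $\tau'<\tau$. By \eqref{QL} again, the second sum in $P_N$ is $O(1/N)$, and the first has $O(N^{1-\tau})$ terms of size $O(N^{\gamma-1+\tau})$. Apply Hoeffding's inequality, separately to even and odd $v$, at $N^2$ equally spaced points. With the Borel--Cantelli lemma and Bernstein's inequality, this shows that the first sum is almost surely $O(N^{-3\eps}\log N)$ on the circle. This proves Claim 1.

\medskip
Write $s=1-z$, so that $1-s^2=z(2-z)$. Put $D=\lceil N^{1-2\tau'}\rceil$ and
\[
\chi_N(z)=(1-s^2)^{-N}\sum_{j=0}^D\binom Nj(-s^2)^j .
\]

\noindent\textbf{Claim 2.} Let $N<k<1.8N$. There is a constant $C_1$ such that:
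\begin{enumerate}
\item[(a)] $|z^k\chi_N(z)|\le e^{CD}$ on $\overline\Pi$, and $|z^k\chi_N(z)|\le e^{-D}$ if in addition $|s|\ge C_1N^{-\tau'}$;
\item[(b)] $|\chi_N|\le2$ on the unit circle;
\item[(c)] $|\chi_N(e^{it})-1|\le e^{-D}$ for $|t|\le N^{-\tau'}/4$.
\end{enumerate}

\medskip
Put $x=N|s|^2/D$. On $\overline\Pi$ we have $|z|\le|2-z|$ and $|2-z|^2\ge1+|s|^2$. By Bernoulli's inequality,
\[
|z|^{k-N}|2-z|^{-N}\le(1+|s|^2)^{-N/10}\le(1+x/20)^{-2D}.
\]
The sum in $\chi_N$ is at most $\sum_{j\le D}(xD)^j/j!\le(e\max(1,x))^D$ in modulus. This gives (a).

On the unit circle $|1-s^2|^2=1+2|s|^2$. Hence
\[
|\chi_N|\le\big((1+|s|^2)/|1-s^2|\big)^N\le e^{N|s|^4}.
\]
Since $\tau'>1/4$, this proves (b) for $|s|\le C_1N^{-\tau'}$, and (a) covers the rest of the circle. In the range of (c) we have $x\le1/16$, so $|\chi_N-1|\le\sum_{j>D}(xD)^j/j!\le(ex)^D\le e^{-D}$. This proves Claim 2.

\medskip
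Fix an integer $J\ge(2b+1)/\eps$ and define
\[
g_N=P_N\chi_N,\qquad H_N=\sum_{i=0}^J\frac{g_N^i}{i!},\qquad H=\prod_{N\in\cN}H_N .
\]
The rational function $g_N$ vanishes at $0$ and has no pole other than $2$. By Claims 1 and 2, $|g_N|\le2N^{-\eps}$ on $\DD$. On $\Pi$ we have $|g_N|\le Ne^{CD}$, and $|g_N|\le Ne^{-D}$ if $|s|\ge C_1N^{-\tau'}$.

So the product converges locally uniformly in $\Pi$. As $i_0\to\infty$, it tends to $1$ uniformly on $\DD$ and on each half-plane $\re z\le t$ with $t<1$. Only the factors with $N<(C_1/|s|)^{1/\tau'}$ can be large, and hence
\[
|H(z)|\le2\exp(C|s|^{-2\gamma'}).
\]
Outside $\DD$ we have $|s|^2\ge2(1-\re z)$. Thus for large $i_0$, Lemma \ref{positive} applies to $H$ for every $d\in\mathcal D$.

\medskip\noindent\textbf{Claim 3.} The function $E_N=\log H_N-P_N$ satisfies $|[z^k]E_N|\le CN^{-1}k^{-b}$ for all $k\ge1$.

\medskip
By Claims 1 and 2, $g_N-P_N=O(N^{-B})$ on $|z|=1$. Both $g_N$ and $P_N$ are at most $e^{CN}$ in modulus on $|z|=3/2$. By the three circles theorem, $g_N=O(N^{-\eps})$ and $g_N-P_N=O(N^{-B})$ on $|z|\le1+N^{-2}$. On this disc $\log H_N=g_N+O(|g_N|^{J+1})$, so $E_N=O(N^{-2b-1})$. Cauchy's estimate and $(1+N^{-2})^{-k}\le C(N^2/k)^b$ prove Claim 3.

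\medskip
By Claim 3, for large $i_0$ the formula $d\mapsto\big(-\sum_N[z^j]E_N\big)_{j\in Z_0}$ maps $\mathcal D$ into itself. Each $E_N$ depends continuously on finitely many $d_j$, and the series converge uniformly. So the map is continuous in the product topology, in which $\mathcal D$ is compact and convex. By the Schauder--Tychonoff theorem it has a fixed point $d$. For this $d$ and large $k\in Z$, \eqref{cancel} gives
\[
[z^k](K_0+\log H)=e_k-e_k+d_k+\sum_N[z^k]E_N=0 .
\]
Hence the nonnormal variable given by Lemma \ref{positive} satisfies \eqref{vanish}.
\end{proof}

\section{The smallest characterizing sets}\label{S5}

A suitably chosen set can be much sparser than Theorem \ref{thm-random} allows a random one to be.

\begin{theorem}\label{thm-min}
Let $\eps>0$.
\begin{enumerate}
\item There is a characterizing set with $Z(n)=O(n^{1/2+\eps})$.
\item No set with $Z(n)=O(n^{1/2-\eps})$ is characterizing.
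\end{enumerate}
\end{theorem}

\subsection{Construction of a sparse characterizing set}
By Proposition \ref{growth}(2), it is enough to enlarge a regular set so that $K$ is forced to be bounded on $(0,1)$. We add short arithmetic progressions whose offsets follow a random walk.

Fix $\tau\in(1/3,1/2)$ and $0<\eps<\tau/2$. For large $N$ let $q$ be an odd integer in $[N^{\tau-\eps},2N^{\tau-\eps}]$. Note that $q\theta\to0$. We call a positive measure $\nu$ on $\TT$ \textbf{thin} if
\[
\nu\big([t-\|t\|^2,\,t+\|t\|^2]\big)\le1\quad\text{whenever }\|t\|\ge1/q .
\]

\begin{lemma}\label{comb}
For large $N$ there are numbers $\lambda_k\in[0,q]$, $N/2\le k\le2N$, of which $O(N/q)$ are nonzero, and a function $G\ge0$ on $\TT$, with the following properties.
\begin{enumerate}
\item If $h$ is smooth and supported in $[1/2,2]$, then
\[
\Big|\sum_kh(k/N)(\lambda_k-1)e^{ikt}\Big|\le CNG(t)+CN^{-B},
\]
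where $C$ depends on $h$ only through bounds for its derivatives.
\item $G(t)=0$ if $\|t\|\le1/q$.
\item $\int G\,d\nu\le N^{-(1-2\tau)/4}$ for every thin measure $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W=\lceil N^\tau\rceil$ and $n=\lceil3N/W\rceil$. Let $S_0=0$ and $S_v=2(\omega_1+\cdots+\omega_v)$, where the $\omega_i$ are independent and uniform on $\ZZ\cap[-\sqrt W,\sqrt W]$. Define
\[
\lambda_k=q\sum_{v=1}^n\psi(k/W-v)\,\mathbf 1_{\{k\equiv S_v\ (\mathrm{mod}\ q)\}} .
\]
Then $0\le\lambda_k\le q$, and each $v$ contributes $O(W/q)$ nonzero values. With $t_j=2\pi j/q$ we have
\[
\lambda_k-1=\sum_{j=1}^{q-1}\sum_{v=1}^n\psi(k/W-v)e^{-it_j(k-S_v)}.
\]
As $q$ is odd, the numbers $\|t_j\|$ are positive multiples of $\pi/q$, each occurring at most twice.

Fix $j$, write $t=t_j+\xi/W$ with $|\xi|\le\pi W$, and put $Y_v=e^{it_jS_v}$. The contribution of $j$ to the sum in (1) is
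\begin{equation}\label{jterm}
\sum_{v=1}^nA_ve^{iv\xi}Y_v,\qquad A_v=\sum_l\psi(l/W)\,h\Big(\frac{l+vW}N\Big)e^{il\xi/W}.
\end{equation}
By \eqref{sbp}, the maximum and the total variation of the sequence $A_v$ are $O(W(1+|\xi|)^{-B})$. If $|t-t_j|>1/q$, then $|\xi|\ge N^\eps/2$ and \eqref{jterm} is $O(N^{-B})$. In general, by Abel summation, its modulus is at most
\[
\frac{CW}{1+\xi^2}\max_{V\le n}|U_V|,\qquad U_V=\sum_{v=1}^Ve^{iv\xi}Y_v .
\]

Put $p=\min(1,W\|t_j\|^2)$ and $\rho=\EE e^{2it_j\omega_1}\in\RR$. The standard estimates for the Dirichlet kernel give $1-|\rho|\ge cp$ and $1-\rho\le Cp$. Hence $|1-\rho e^{i\xi}|\ge c(p+|1-e^{i\xi}|)$. Moreover,
\[
(1-\rho e^{i\xi})U_V=\sum_{v=1}^Ve^{iv\xi}(Y_v-\rho Y_{v-1})+O(1),
\]
and the sum on the right is a martingale with increments $O(\sqrt p)$. Apply Azuma's inequality for all $j$, all $V\le n$, and all $\xi$ in a net of mesh $N^{-2}$ modulo $2\pi$. We find a realization of the walk for which all these martingales are at most $\sqrt{np}\log N$ in modulus. Since $np\ge1$ and the derivatives in $\xi$ are $O(N^2)$, the bound holds for all $\xi$ up to a constant factor.

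Fix this realization. Then (1) and (2) hold if we define
\[
G(t)=\frac{\sqrt{p/n}\,\log N}{(1+\xi^2)(p+|1-e^{i\xi}|)}\qquad\text{for }|t-t_j|\le1/q,\quad1\le j<q,
\]
and $G=0$ elsewhere.

Let $\nu$ be thin. On the $j$-th arc we have $\|t\|\asymp\|t_j\|$. If $p<1$, then in the variable $\xi$ each interval of length $p$ in this arc has mass $O(1)$. So the arc contributes to $\int G\,d\nu$ at most
\[
\frac{C\log N}{\sqrt{np}}\int_\RR\frac{d\xi}{(1+\xi^2)(p+|1-e^{i\xi}|)}\le\frac{C\log^2N}{\sqrt N\,\|t_j\|}.
\]
These contributions add up to $O(qN^{-1/2}\log^3N)$. The arcs with $p=1$ lie in $\{\|t\|\ge cW^{-1/2}\}$, a set of mass $O(\sqrt W)$, and on them $G\le n^{-1/2}\log N$. They contribute $O(WN^{-1/2}\log N)$. The total is $O(N^{\tau-1/2}\log^3N)$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-min}(1)]
By Lemma \ref{regular} with $\alpha=\tau-\eps$, there is a $\tau$-regular set with $O(n^{1-\tau+\eps})$ elements up to $n$. Add to it the supports of the sequences from Lemma \ref{comb}, for all large powers $N$ of $2$. The resulting set $Z$ is $\tau$-regular, and $Z(n)=O(n^{1-\tau+\eps})$. Since $\tau$ may be close to $1/2$ and $\eps$ may be small, it remains to prove that $Z$ is characterizing.

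Suppose that a symmetric nonnormal $X$ satisfies \eqref{vanish}. By Proposition \ref{growth} we may take $R=1$, and $K$ is unbounded on $(0,1)$. Put
\[
\mathcal T=\{z\colon0<|z|\le1-(\angle z)^2/100\},\qquad A(r)=\sup_{z\in\mathcal T}|K(rz)|.
\]
Then $K(r)\le A(r)<\infty$ for $r<1$.

\medskip\noindent\textbf{Claim 1.} If $\|t\|\ge\theta$, then at most $CA(r)$ points $\zeta\in\cV(r,N)$ satisfy $|\arg\zeta-t|\le\|t\|^2/100$.

\medskip
These points lie within $0.12\|t\|^2$ of $z_0=(1-\|t\|^2/100)e^{it}\in\mathcal T$. The disc of radius $\|t\|^2/3$ about $z_0$ lies in the strip $|\re z|<1$. By Jensen's formula and \eqref{ridge}, their number is at most $C(K(r)-\re K(rz_0))\le CA(r)$. This proves Claim 1.

\medskip\noindent\textbf{Claim 2.} For large powers $N$ of $2$, all $r<1$ and all $z\in\mathcal T$,
\[
\Big|\sum_k\varphi(k/N)b_kr^kz^k\Big|\le CN^{-(1-2\tau)/4}A(r).
\]

\medskip
By \eqref{ridge} and Carath\'eodory's inequality, $|b_k|r^k\le2K(r)$. If $\angle z>\theta$, then $|z|^k\le e^{-N\theta^2/200}$ for $k\ge N/2$, and the estimate follows.

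Let $\angle z\le\theta$. Since $\lambda_kb_k=0$, we may multiply the $k$-th term by $1-\lambda_k$. Then we insert \eqref{repr}, writing $y$ for the variable of integration. The points with $|y|\ge1+\theta^2/20$ contribute $O(N^{-B}K(r))$, by a trivial estimate.

To the other points $y$, and to the zeros $y\in\cV$, we apply Lemma \ref{comb}(1) with $t=\arg(z/y)$ and
\[
h(x)=\varphi(x)x^{-j}|z/y|^{Nx},\qquad j\in\{0,1\}.
\]
The derivatives of $h$ are uniformly bounded, because $|z/y|\le(1-2/N)^{-1}$. If $\angle y\le\theta$, then $\|t\|\le2\theta<1/q$. By Lemma \ref{comb}(2), these points also contribute $O(N^{-B}K(r))$. The zeros contribute at most
\[
C\sum_{\zeta\in\cV}G(\arg(z/\zeta))+CN^{-B}K(r).
\]
By Claim 1 and $q\theta\to0$, the counting measure of the points $\arg(z/\zeta)$ is at most $CA(r)$ times a thin measure. So Lemma \ref{comb}(3) proves Claim 2.

\medskip
Sum Claim 2 over all powers $N$ of $2$ above a large constant. The finitely many remaining terms of $K(rz)$ are bounded, so $A(r)\le C+A(r)/2$. Thus $K$ is bounded on $(0,1)$, a contradiction.
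\end{proof}

\subsection{Sets below the square root}

\begin{proof}[Proof of Theorem \ref{thm-min}(2)]
We may assume that $Z(n)=O(n^{1/2-3\eps})$ with $0<\eps<1/6$. Take $\gamma=\eps/2$ in \eqref{K0}. Let $T\ge8\pi$ and $k_0\ge3$ be parameters, and put
\[
T_n=Tn^{1/2+\eps},\qquad Z_0=Z\cap[k_0,\infty),\qquad G_n(z)=(2-z)^{-n}.
\]
Call $n\in\NN$ \textbf{good} if $|Z_0\cap[n-t,n+t]|\le t/T_n$ for all $t>0$, and \textbf{bad} otherwise.

\medskip\noindent\textbf{Claim 1.} For fixed $T$, we have $\sum_{n\text{ bad}}\beta_n\to0$ as $k_0\to\infty$.

\medskip
Let $N$ be large and $n\in[N,2N]$. By the bound on $Z$, the defining inequality holds for $t\ge N$. So a bad $n$ is the centre of an interval of some radius $t<N$ which contains more than $t/T_{2N}$ points of $Z\cap[1,3N]$. By Vitali's covering lemma, the number of bad $n\in[N,2N]$ is $O(T_{2N}Z(3N))=O(N^{1-2\eps})$. Hence the series converges. As $k_0$ grows, the set of bad numbers decreases, and each fixed $n$ eventually becomes good. This proves Claim 1.

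\medskip\noindent\textbf{Claim 2.} For every good $n$ there is a holomorphic function $g_n$ on $\Pi$, real on the real axis, whose Taylor coefficients vanish on $Z_0$ and which satisfies $|g_n-G_n|\le Cn^{-\eps}/T$ on $\Pi$. Here $C$ is absolute.

\medskip
Write
\[
\Phi(x)=\prod_{j\in Z_0}\Big(1-\frac{x^2}{(j-n)^2}\Big)=\sum_{l\ge0}c_l\frac{x^l}{l!}.
\]
The $i$-th nearest point of $Z_0$ is at distance at least $iT_n$ from $n$. Comparison with the product for $\sinh$ gives $|c_l|\le(\pi/T_n)^l$, and $c_0=1$.

For $z\in\Pi$ put $u=z/(2-z)$. Then $|u|\le1$ and $|2-z|^{-2}\le1-|1-u|^2/4$. Hence $|G_n(z)|\le e^{-n|1-u|^2/8}$. Since $2-ze^w=(2-z)(1-u(e^w-1))$, for $|w|\le1/(4\sqrt n)$ we have
\[
e^{-nw}G_n(ze^w)=G_n(z)\exp\big(-n(1-u)w+O(n|w|^2)\big).
\]
The right-hand side is bounded by an absolute constant. Expand the left-hand side as $\sum_lG_{n,l}(z)w^l$. Then $G_{n,0}=G_n$, and Cauchy's estimate gives $|G_{n,l}|\le C(4\sqrt n)^l$ on $\Pi$. So $g_n=\sum_lc_lG_{n,l}$ satisfies the required inequality. Finally,
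\[
[z^k]g_n=\sum_lc_l\frac{(k-n)^l}{l!}\,[z^k]G_n=\Phi(k-n)\,[z^k]G_n,
\]
which vanishes for $k\in Z_0$. This proves Claim 2.

\medskip
Define
\[
g=\sum_{n\text{ good}}\beta_n(g_n-G_n)-\sum_{n\text{ bad}}\beta_nG_n .
\]
We have $|G_n|\le1$ on $\Pi$ and $\sum\beta_nn^{-\eps}<\infty$. By the two claims, $\sup_\Pi|g|$ is as small as we wish if we choose first $T$ and then $k_0$ large. So Lemma \ref{positive} applies to $H=e^{g-g(0)}$. By \eqref{K0}, the function $K_0+\log H$ differs by a constant from
\[
\frac{z^2}2+\sum_{n\text{ good}}\beta_ng_n .
\]
Its Taylor coefficients vanish on $Z_0$, so $Z$ is not characterizing.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Corollary \ref{clt} also holds for the characterizing sets of Theorems \ref{thm-random}(1) and \ref{thm-min}(1). They satisfy (R1), so in its proof Corollary \ref{record} can replace Proposition \ref{many}.
\item Our arguments decide neither the critical case $\alpha=\alpha_*$ nor whether a characterizing set can satisfy $Z(n)=O(\sqrt n)$.
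\end{enumerate}
\end{remark}

\end{document}
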